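\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\Wn{\mathcal{W}_n}
\def\sfa{\mathsf{a}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}

\title{Rate of convergence of the smoothed empirical Wasserstein distance for a fixed distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_n$ be the empirical measure of a $K$-subgaussian distribution $\PP$ on $\RR^d$, and let $\gamma=\mathcal N(0,\sigma^2I_d)$. For $d=1$ and $K>\sigma$, Block, Jia, Polyanskiy and Rakhlin found the worst-case rate $n^{-\alpha+o(1)}$ of $W_2(\PP_n*\gamma,\PP*\gamma)$. We determine the rate for each individual $\PP$, in every dimension. Whenever it is polynomially slower than $n^{-1/2}$, it agrees up to constants with a local $\chi^2$ modulus of continuity. In all cases it is given, up to logarithms, by an explicit formula in the barrier heights of the smoothed density. We deduce that no fixed subgaussian distribution has rate $n^{-a+o(1)}$ with $a<1/2$: slow rates must oscillate. We then identify the exponent $\alpha_d^*>\alpha$ of the strongest lower bound that one distribution can satisfy for all large $n$. We compute $\alpha_1^*$ in closed form, show that $\frac12-\alpha_d^*\sim2d^2\big(\frac{1-\sigma^2/K^2}{4d+2}\big)^{2+1/d}$ as $K\downarrow\sigma$, and show that $\alpha_d^*-\alpha=e^{-\Theta(\sqrt d)}$.
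\end{abstract}

\section{Introduction and main results}

Let $\PP_n$ be the empirical measure of $n$ independent draws from a distribution $\PP$ on $\RR^d$. In high dimension the Wasserstein distance between $\PP_n$ and $\PP$ typically decays only like $n^{-1/d}$ \cite{Dud69,FG15}. Gaussian smoothing removes the dimension from the exponent. With $\gamma=\mathcal N(0,\sigma^2I_d)$, write
$$\Wn=W_2(\PP_n*\gamma,\PP*\gamma),$$
and call $X\sim\PP$ \emph{$K$-subgaussian} if $\EE e^{\langle w,X-\EE X\rangle}\le e^{K^2\|w\|^2/2}$ for all $w\in\RR^d$. Goldfeld, Greenewald, Niles-Weed and Polyanskiy \cite{GGNP20} obtained $\EE\Wn^2=O(1/n)$ for $K<\sigma/2$. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR22} extended this to $K<\sigma$. For $K>\sigma$ and $d=1$ they proved
\begin{equation}\label{eq:alpha}
\EE\Wn^2\le n^{-2\alpha+o(1)},\qquad \alpha=\frac{(\sigma^2+K^2)^2}{4(\sigma^4+K^4)},
\end{equation}
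and constructed a distribution that attains this exponent along a subsequence of sample sizes. Under moment assumptions alone, $\EE\Wn=O(n^{-1/4})$ \cite{NGK21,CMP25}, and \cite{CMP25} gives a distribution with all moments finite whose rate is $n^{-1/4+o(1)}$.

These results describe the worst member of a class. They do not give the rate of a particular $\PP$. Nor do they say whether a single subgaussian $\PP$ can be as slow as \eqref{eq:alpha} for all large $n$. The second question is implicit in \cite[Eq.~(4)]{BJPR22}, where the worst exponent is defined through a limit in $n$. For \emph{nondegenerate} $\PP$ (not a point mass), put
$$\underline\alpha(\PP)=\liminf_{n\to\infty}\frac{-\log\EE\Wn}{\log n},\qquad
\overline\alpha(\PP)=\limsup_{n\to\infty}\frac{-\log\EE\Wn}{\log n},\qquad
\alpha_d^*=\inf_{\PP}\overline\alpha(\PP),$$
where the infimum is over $K$-subgaussian $\PP$ on $\RR^d$. In this notation, \cite[Theorem 2]{BJPR22} gives $\inf_\PP\underline\alpha(\PP)=\alpha$ for $d=1$.

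We answer both questions, in three steps.
\begin{enumerate}
\item Theorem~\ref{th:modulus} determines $\EE\Wn$ up to a constant factor, for every subgaussian $\PP$ and every $n$ at which the error is polynomially larger than $n^{-1/2}$.
\item Theorem~\ref{th:barrier} gives an explicit formula for the rate, accurate up to logarithms for all $n$. It yields both exponents of every distribution whose moments are all finite.
\item Theorem~\ref{th:fixed} shows that the two exponents of a subgaussian distribution coincide only when they equal $1/2$. It also shows that $\alpha_d^*$ is strictly larger than $\alpha$ and depends on $d$. We find $\alpha_d^*$ exactly for $d=1$, and asymptotically as $K\downarrow\sigma$ and as $d\to\infty$.
\end{enumerate}

\subsection{Main results and proof ideas}

In the statements of Theorems~\ref{th:modulus} and~\ref{th:barrier}, implicit constants depend only on $d,K,\sigma$. Define the local modulus
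$$\omega_n=\omega_n(\PP)=\sup\big\{W_2(\QQ*\gamma,\PP*\gamma):\ \chi^2(\QQ\|\PP)\le1/n\big\}.$$

\begin{theorem}\label{th:modulus}
Let $d\ge1$ and $K,\sigma>0$.
\begin{enumerate}
\item (Bounds) For every $K$-subgaussian $\PP$ on $\RR^d$ and every $n\ge2$,
\begin{equation}\label{eq:modulus}
\omega_n^2\lesssim(\EE\Wn)^2+\frac{\log n}{n},\qquad
\EE\Wn^2\lesssim\left(\frac{\log n}{\log(2+n\omega_n^2)}\right)^{d/2}\left(\omega_n^2+\frac1n\right).
\end{equation}
In particular, if $\EE\Wn^2\ge n^{-1+\eps}$ and $n\ge n_0(d,K,\sigma,\eps)$, then $\EE\Wn\asymp(\EE\Wn^2)^{1/2}\asymp\omega_n$, with constants that also depend on $\eps>0$.
\item (Sharpness) If $K>\sigma$, there is $\eta>0$ such that, for all large $n$ and all $\tau\in[2,n^\eta]$, some $K$-subgaussian $\PP$ satisfies
$$\omega_n^2\lesssim\frac\tau n\qquad\text{and}\qquad\EE\Wn^2\gtrsim\left(\frac{\log n}{\log\tau}\right)^{d/2}\frac\tau n.$$
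\end{enumerate}
\end{theorem}

\begin{remark}
If $\chi^2(\QQ\|\PP)\le1/n$, then $D_{KL}(\QQ^{\otimes n}\|\PP^{\otimes n})\le1$. By Le Cam's method, there is therefore an alternative $\QQ$ such that every estimator of the smoothed law has error $\gtrsim\omega_n$ under $\PP$ or under $\QQ$. So wherever $\PP_n*\gamma$ is polynomially slow, it matches a two-point lower bound up to a constant.
\end{remark}

The second result makes the rate explicit. Up to an additive constant, the negative log-density of $\PP*\gamma$ is
$$V(y)=-\log\EE\exp\big(-\|y-X\|^2/(2\sigma^2)\big).$$
Let $S(y)$ be the infimum, over paths from $y$ to $\EE X$, of the maximum of $V$ on the path. The \emph{barrier height} at $y$ is $h(y)=S(y)-V(y)\ge0$. Set
$$\Psi_n=\sup_{y\in\RR^d}\min\left\{\frac{e^{-V(y)/2}}{\sqrt n},\ \frac{e^{h(y)}}{n}\right\}.$$

\begin{theorem}\label{th:barrier}
For every $K$-subgaussian $\PP$ on $\RR^d$ and every $n\ge2$,
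$$(\log n)^{-d-2}\,\Psi_n\lesssim(\EE\Wn)^2+\frac1n\le\EE\Wn^2+\frac1n\lesssim(\log n)^{5d/2}\,\Psi_n.$$
If $\PP$ is nondegenerate and merely has finite moments of all orders, then $(\EE\Wn)^2$ and $\EE\Wn^2$ are both $n^{o(1)}\Psi_n$.
\end{theorem}

Let $H(u)=\sup\{h(y):V(y)\le u\}$. Denote by $\underline\lambda(\PP)$ and $\overline\lambda(\PP)$ the lower and upper limits of $H(u)/u$ as $u\to\infty$.

\begin{corollary}\label{cor:exp}
Let $\sfa(\lambda)=\frac{1+\lambda}{2(1+2\lambda)}$ and $\sfa(\infty)=\frac14$. Every nondegenerate $\PP$ with finite moments of all orders satisfies $\underline\alpha(\PP)=\sfa(\overline\lambda(\PP))$ and $\overline\alpha(\PP)=\sfa(\underline\lambda(\PP))$.
\end{corollary}

Finitely many moments would not suffice here; see Remark~\ref{rem:pareto}. Our last theorem returns to the subgaussian class.

\begin{theorem}\label{th:fixed}
Let $K>\sigma$ and $\kappa=\sigma^2/K^2$.
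\begin{enumerate}
\item (Oscillation) Every nondegenerate $K$-subgaussian $\PP$ on $\RR^d$ satisfies either
$$\underline\alpha(\PP)=\overline\alpha(\PP)=\tfrac12\qquad\text{or}\qquad\alpha\le\underline\alpha(\PP)<\overline\alpha(\PP)\le\tfrac12.$$
\item (Dimension one) We have
$$\alpha_1^*=\frac{27\sigma^2K^2(K^2+\sigma^2)+(K^2-\sigma^2)^3}{54\sigma^2K^2(K^2+\sigma^2)+4(K^2-\sigma^2)^3}.$$
\item (Near the threshold) For each $d\ge1$, as $K\downarrow\sigma$,
$$\frac12-\alpha_d^*=(1+o(1))\,2d^2\left(\frac{1-\kappa}{4d+2}\right)^{2+1/d}.$$
\item (High dimension) There is $C=C(\kappa)$ such that $e^{-C\sqrt d}\le\alpha_d^*-\alpha\le Ce^{-\sqrt d/C}$ for all $d\ge1$.
\end{enumerate}
\end{theorem}

For example, $K=3\sigma$ gives $\alpha\approx0.305$ and $\alpha_1^*\approx0.426$. Part 3 should be compared with $\frac12-\alpha\sim(1-\kappa)^2/8$. Parts 2--4 rest on an exact description of $\alpha_d^*$ by a packing problem.

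\begin{definition}\label{def:packing}
For $c>0$, a \emph{$c$-packing} consists of points $x_0=0,x_1,x_2,\dots\in\RR^d$ and radii $0=r_0<r_1<r_2<\cdots\to\infty$ such that $\|x_k\|\le r_k$ and
\begin{equation}\label{eq:pack}
\|x_k-x_j\|\ge cr_{k+1}+\sqrt{c^2r_{k+1}^2+\kappa(r_k^2-r_j^2)}\qquad(0\le j<k).
\end{equation}
Let $c_d$ be the supremum of the $c$ for which a $c$-packing exists.
\end{definition}

\begin{proposition}\label{prop:packing}
For $K>\sigma$ and every $d\ge1$, $\alpha_d^*=\sfa(c_d^2/\kappa)$.
\end{proposition}

We do not have a closed form for $c_d$ when $d\ge2$, and we have not optimized the powers of $\log n$ in Theorem~\ref{th:barrier}.

\paragraph{Previous results.}
The mechanism behind slow rates was identified in \cite{BJPR22}: the sampling fluctuation of a remote atom must be carried across a region of low density. Theorem~\ref{th:barrier} shows that such barriers are the only source of a polynomial slowdown. For the unsmoothed distance, distribution-dependent bounds appear in \cite{BL19,WB19}, and \cite{WB19} exhibits rates that vary with the sample size. Moduli of continuity as benchmarks for estimation go back to \cite{DL91}. Instance optimality in $W_1$, up to logarithms, is studied in \cite{FMST24}. Barrier heights, and the path argument that turns them into Poincar\'e inequalities, come from simulated annealing \cite{Haj88,HS88}. Dual Sobolev norms were applied to smoothed empirical measures in \cite{NGK21}.

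\paragraph{Proof idea.}
For Theorem~\ref{th:modulus}, we cut the bulk of $\PP$ into cells of diameter $\ell$. Fluctuations inside a cell cost at most $4e^{\ell^2}/n$, and fluctuations of the cell masses form a small $\chi^2$ perturbation of $\PP$. In the polynomially slow regime we can take $\ell\asymp\sqrt{\log n}$, so that there are only boundedly many cells.

For Theorem~\ref{th:barrier}, think of a well of $V$ with bottom at $y$. Its mass fluctuates by about $\delta=(e^{-V(y)}/n)^{1/2}$. Moving this mass over a pass of density $e^{-S(y)}$ costs about $\min\{\delta,\delta^2e^{S(y)}\}$.

Each well is therefore responsible for a bounded range of $\log\log n$. A rate that stays slow needs wells at all scales. These wells must keep away from one another, which leads to the packing problem and to Theorem~\ref{th:fixed}.

\subsection{Organization of this Paper}

Section~\ref{sec:modulus} proves the bounds in Theorem~\ref{th:modulus}, and Section~\ref{sec:barrier} proves Theorem~\ref{th:barrier} and Corollary~\ref{cor:exp}. Proposition~\ref{prop:packing} is proved in Section~\ref{sec:packing} and Theorem~\ref{th:fixed} in Section~\ref{sec:fixed}. The appendices contain the sharpness example and an elementary criterion for subgaussianity.

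\subsection{Notations}

By scaling we take $\sigma=1$, so that $\kappa=K^{-2}$. Except in explicit constructions, we also translate so that $\EE X=0$. We write $\mu=\PP*\gamma$, $Y\sim\mu$ and $\rho=e^{-V}$; thus $\mu$ has density $(2\pi)^{-d/2}\rho$. For a function $f$ we put $\bar f=f*\gamma$, so that $\int f\,d(\QQ*\gamma)=\int\bar f\,d\QQ$. Open balls are denoted by $B(x,r)$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$.

We use without comment the joint convexity of $W_2^2$, data processing for $\chi^2$, the bound $|\int f\,d(\nu-\mu)|^2\le\chi^2(\nu\|\mu)\Var_\mu f$, and the Gaussian Poincar\'e inequality $\Var_\gamma f\le\int\|\nabla f\|^2d\gamma$. We also need two bounds valid for arbitrary probability measures \cite[Proposition 7.10]{Vil03}, \cite{Pey18}:
\begin{align}
W_2^2(\nu,\mu)&\le2\int\|y\|^2\,d|\nu-\mu|(y),\label{eq:tv}\\
W_2(\nu,\mu)&\le2\|\nu-\mu\|_{-1,\mu},\qquad\|\xi\|_{-1,\mu}=\sup\Big\{\int f\,d\xi:\int\|\nabla f\|^2d\mu\le1\Big\}.\label{eq:peyre}
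\end{align}
The supremum is over bounded $C^1$ functions. Finally, if $0\le f\le M$ and $s^2=\Var_\PP f>0$, the Berry--Esseen theorem gives
\begin{equation}\label{eq:be}
\mathbf P\Big(\int f\,d(\PP_n-\PP)\ge\frac s{\sqrt n}\Big)\ge0.15-\frac M{s\sqrt n}.
\end{equation}

\section{Proof of the Bounds in Theorem~\ref{th:modulus}}\label{sec:modulus}

In this section and the next, the tails of $\PP$ enter only through a radius $R\ge4\sqrt{\log n}$ satisfying
\begin{equation}\label{eq:R}
\EE\big[(1+\|X\|^4)\one_{\|X\|\ge R/2}\big]+\EE\big[(1+\|Y\|^4)\one_{\|Y\|\ge R}\big]\le n^{-2}.
\end{equation}
Implicit constants depend only on $d$ and an upper bound for $\EE\|X\|^4$. For $K$-subgaussian $\PP$ we may take $R=C(d,K)\sqrt{\log n}$.

\begin{proposition}\label{prop:modulus}
For all $n\ge2$ and $\ell>0$,
$$\omega_n^2\lesssim(\EE\Wn)^2+\frac{R^2}n,\qquad\EE\Wn^2\lesssim\Big(1+\frac R\ell\Big)^d\Big(\omega_n^2+\frac{e^{\ell^2}}n\Big).$$
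\end{proposition}

We need two lemmas. The first is a nonlinear version of the argument for \eqref{eq:peyre} in \cite{Pey18}. The second uses the $\chi^2$ comparison of mixture components from \cite{BGMZ18,CCN21}.

\begin{lemma}\label{lem:doubling}
If $\mu,\nu$ have finite second moments and $0<\theta\le1$, then $W_2(\nu,\mu)\le\frac2\theta W_2((1-\theta)\mu+\theta\nu,\mu)$.
\end{lemma}

\begin{proof}
Let $\nu_k=(1-\theta)^k\mu+(1-(1-\theta)^k)\nu$. The measures $\nu_k$ and $\nu_{k+1}$ arise by mixing $\nu_0$ and $\nu_1$, each with weight $(1-\theta)^k$, with the same measure $\nu$. Hence $W_2(\nu_k,\nu_{k+1})\le(1-\theta)^{k/2}W_2(\nu_0,\nu_1)$. Sum over $k$, using $W_2(\nu_k,\nu)\to0$ and $1-\sqrt{1-\theta}\ge\theta/2$.
\end{proof}

\begin{lemma}\label{lem:cell}
If $\QQ$ is carried by a set of diameter at most $\ell$, then its empirical measure satisfies $\EE W_2^2(\QQ_k*\gamma,\QQ*\gamma)\le4e^{\ell^2}/k$.
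\end{lemma}

\begin{proof}
Write $\gamma_x=\delta_x*\gamma$ and $\nu=\QQ*\gamma$. For $x,x'$ in the set we have $\chi^2(\gamma_x\|\gamma_{x'})\le e^{\ell^2}$, so
$$\Big|\int f\,d(\gamma_x-\gamma_{x'})\Big|^2\le e^{\ell^2}\int\|\nabla f\|^2d\gamma_{x'}.$$
Averaging over $x'\sim\QQ$ gives $\|\gamma_x-\nu\|_{-1,\nu}^2\le e^{\ell^2}$. This norm is Hilbertian, and $\QQ_k*\gamma-\nu$ is an average of $k$ independent centered terms of this form. Thus $\EE\|\QQ_k*\gamma-\nu\|^2_{-1,\nu}\le e^{\ell^2}/k$, and \eqref{eq:peyre} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
\emph{The bound on $\EE\Wn^2$.} Partition $B(0,R)$ into $N\lesssim(1+R/\ell)^d$ cells $A_1,\dots,A_N$ of diameter at most $\ell$, and let $A_0$ be the complement of the ball. Ignore cells of $\PP$-measure zero. Put $\PP^i=\PP(\cdot\mid A_i)$ and $\tilde\PP=\sum_i\PP_n(A_i)\PP^i$.

Given the cell of each sample, the samples in $A_i$ are independent with law $\PP^i$. Use convexity, with Lemma~\ref{lem:cell} for $i\ge1$ and the independent coupling for $i=0$. This gives
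$$\EE W_2^2(\PP_n*\gamma,\tilde\PP*\gamma)\le\frac{4Ne^{\ell^2}}n+4\EE\big[\|X\|^2\one_{X\in A_0}\big]\lesssim\frac{Ne^{\ell^2}}n.$$
Next, let $t=\max\{1,n\chi^2(\tilde\PP\|\PP)\}$ and $\theta=t^{-1/2}$. Then $\chi^2((1-\theta)\PP+\theta\tilde\PP\,\|\,\PP)\le1/n$, so Lemma~\ref{lem:doubling} gives $W_2^2(\tilde\PP*\gamma,\mu)\le4t\omega_n^2$. Since $n\EE\chi^2(\tilde\PP\|\PP)=\sum_i(1-\PP(A_i))\le N$, we have $\EE t\le N+1$. The triangle inequality proves the bound.

\emph{The bound on $\omega_n^2$.} Let $\chi^2(\QQ\|\PP)\le1/n$, $\nu=\QQ*\gamma$ and $w=W_2^2(\nu,\mu)$. It suffices to show that $(\EE\Wn)^2\gtrsim w$ when $nw\ge100R^2$. We have
$$\|y-z\|^2\le\min\{\|y-z\|^2,4R^2\}+4\|y\|^2\one_{\|y\|\ge R}+4\|z\|^2\one_{\|z\|\ge R}.$$
By \eqref{eq:R} and Cauchy--Schwarz, the last two terms contribute at most $10/n$ under any coupling of $\mu$ and $\nu$. Kantorovich duality for the truncated cost therefore provides bounded functions $f,g$ with
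$$f(z)-g(y)\le\min\{\|y-z\|^2,4R^2\},\qquad\int f\,d\nu-\int g\,d\mu\ge w-\frac{11}n.$$
Replace $f(z)$ by $\inf_y[g(y)+\min\{\|y-z\|^2,4R^2\}]$ and add a constant to both functions. We may then assume $0\le f\le4R^2$.

Let $s^2=\Var_\PP\bar f$. Since $f\le g$,
$$w-\frac{11}n\le\int\bar f\,d(\QQ-\PP)\le\frac s{\sqrt n}.$$
In particular $s\sqrt n\ge80R^2$. By \eqref{eq:be}, with probability at least $0.1$ we have $\int\bar f\,d\PP_n\ge\int\bar f\,d\QQ$. On that event
$$\Wn^2\ge\int\bar f\,d\PP_n-\int g\,d\mu\ge w-\frac{11}n\ge\frac w2.\qedhere$$
\end{proof}

To obtain \eqref{eq:modulus}, take $\ell^2=\log(2+n\omega_n^2)$. Here $\ell\lesssim R$, because $\omega_n\lesssim1$ by \eqref{eq:tv} and Cauchy--Schwarz. If $\EE\Wn^2\ge n^{-1+\eps}$ and $n$ is large, the second bound in \eqref{eq:modulus} forces $n\omega_n^2\ge n^{\eps/2}$. The logarithmic factor is then bounded and the additive terms are negligible. This proves part 1 of Theorem~\ref{th:modulus}.

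\section{Proof of Theorem~\ref{th:barrier}}\label{sec:barrier}

We now compare $\omega_n$ with $\Psi_n$.

\begin{proposition}\label{prop:barrier}
If $R^d\le n^{1/4}$ and $n$ is large in terms of $d$ and the bound on $\EE\|X\|^4$, then
$$R^{-2d-2}\Psi_n\lesssim\omega_n^2+\frac1n\lesssim R^{4d}\Psi_n.$$
\end{proposition}

We first record some properties of $\rho$. Jensen's inequality gives $2V(y)\le\|y\|^2+\EE\|X\|^2$. In particular $\rho(0)\gtrsim1$, and so $\Psi_n\ge1/n$ for large $n$.

The gradient $\nabla V(y)$ is the mean of $y-x$ under the probability measure $\rho(y)^{-1}e^{-\|y-x\|^2/2}\PP(dx)$. Jensen's inequality therefore also gives $e^{\|\nabla V(y)\|^2/2}\le1/\rho(y)$, as in \cite{JZ09}. Hence $\|\nabla V(y)\|\lesssim1+\|y\|$, and
\begin{equation}\label{eq:harnack}
\rho(z)\asymp\rho(y)\qquad\text{if }\|y\|\le R,\ \|z-y\|\le4/R.
\end{equation}
Finally, \eqref{eq:R} implies
\begin{equation}\label{eq:outside}
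\rho(y)\le n^{-2}+e^{-R^2/8}\le2n^{-2}\qquad\text{if }\|y\|\ge R.
\end{equation}

\begin{lemma}\label{lem:test}
Let $f$ be bounded and $L$-Lipschitz, and let $L_f(y)$ be its Lipschitz constant on $B(y,L)$. For any probability measures $\mu,\nu$,
$$W_2^2(\nu,\mu)\ge\int f\,d(\nu-\mu)-\frac14\int L_f^2\,d\mu.$$
\end{lemma}

\begin{proof}
Treating $\|z-y\|\ge L$ and $\|z-y\|<L$ separately, we get $f(z)-f(y)\le\|z-y\|^2+L_f(y)^2/4$. Integrate against a coupling.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
\emph{Upper bound.} Write $\eps=\Psi_n\ge1/n$ and $G=\{\rho>n\eps^2\}$. At $y\in G$ the first term in the definition of $\Psi_n$ exceeds $\eps$, so $e^{h(y)}\le n\eps$. Thus $y$ is joined to $0$ by a path on which $\rho\ge\rho(y)/(2n\eps)>\eps/2$. By \eqref{eq:outside}, this path stays in $B(0,R)$.

Let $r=1/R$, and take a maximal $r$-separated subset $\{z_0=0,z_1,\dots\}$ of $B(0,R)$. It has $M\lesssim R^{2d}$ points. The balls $U_i=B(z_i,r)$ cover $B(0,R)$, and the balls $U_i^*=B(z_i,3r)$ have bounded overlap. Let $f_i$ be the Lebesgue average on $U_i$ of a $C^1$ function $f$. If $U_j$ meets $U_i$, the Poincar\'e inequality on $U_i^*$ gives
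$$\int_{U_i}(f-f_i)^2dz+r^d(f_i-f_j)^2\lesssim r^2\int_{U_i^*}\|\nabla f\|^2dz.$$

Suppose $U_i$ contains a point $y\in G$. Among the balls that meet its path, choose a sequence of distinct balls leading from $U_i$ to $U_0$, with consecutive balls intersecting. By Cauchy--Schwarz,
$$\int_{U_i}(f-f_0)^2dz\lesssim Mr^2\sum_{j\text{ in the sequence}}\int_{U_j^*}\|\nabla f\|^2dz.$$
By \eqref{eq:harnack}, $\rho\lesssim\rho(y)$ on $U_i$ and $\rho\gtrsim\rho(y)/(n\eps)$ on each of these $U_j^*$. Passing to $\mu$ and summing over $i$, we find
\begin{equation}\label{eq:poincare}
\int_G(f-f_0)^2d\mu\lesssim M^2r^2n\eps\int\|\nabla f\|^2d\mu\lesssim R^{4d}n\eps\int\|\nabla f\|^2d\mu.
\end{equation}

Now let $\chi^2(\nu\|\mu)\le1/n$ and $\xi=\nu-\mu$. With $\pi$ the uniform distribution on $U_0$, split $\xi=\xi_1+\xi_2$, where
$$\xi_1=\one_G\xi-\xi(G)\pi,\qquad\xi_2=\one_{G^c}\xi-\xi(G^c)\pi.$$
We have $|\xi(G)|=|\xi(G^c)|\le n^{-1/2}$ and $\pi\lesssim R^d\mu$. Hence $\xi_i\ge-2\mu$, and $\nu_i=\mu+\xi_i/2$ are probability measures.

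Since $\int f\,d\xi_1=\int_G(f-f_0)\,d\xi$, Cauchy--Schwarz, \eqref{eq:poincare} and \eqref{eq:peyre} give $W_2^2(\nu_1,\mu)\lesssim R^{4d}\eps$. By \eqref{eq:tv}, Cauchy--Schwarz and \eqref{eq:R},
$$W_2^2(\nu_2,\mu)\lesssim\int_{G^c}(1+\|y\|^2)\,d|\xi|\lesssim n^{-1/2}\big(R^{d+4}n\eps^2+n^{-2}\big)^{1/2}\lesssim R^{4d}\eps.$$
As $(\nu_1+\nu_2)/2=(3\mu+\nu)/4$, convexity and Lemma~\ref{lem:doubling} yield $W_2^2(\nu,\mu)\lesssim R^{4d}\eps$.

\emph{Lower bound.} Fix $y$, and put $a=\rho(y)$ and $t=\max\{e^{-S(y)},\sqrt{a/n}\}$. The minimum in the definition of $\Psi_n$ equals $\eps_y=a/(nt)$. It suffices to show that $\omega_n^2\gtrsim R^{-2d-2}\eps_y$ whenever
$$a/t=n\eps_y\ge C_1R^{2d+2},$$
where $C_1$ is a large constant. Since $t^2\ge a/n$, we have $t\ge\eps_y\ge1/n$. Hence $\{\rho\ge t\}\subset B(0,R)$ by \eqref{eq:outside}.

Let $A$ be the component of $\{\rho>t\}$ that contains $y$. By the definition of $S(y)$, it does not contain $0$. The function
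$$g=\one_A\min\{1,\log(\rho/t)\}$$
is $CR$-Lipschitz and is locally constant outside $F=\{t\le\rho\le et\}$. By \eqref{eq:harnack}, the $1/R$-neighborhood of $F$ has $\mu$-measure $\lesssim R^dt$.

We have $g=1$ on $B(y,1/R)$ and $g\le1/2$ on $B(0,1/(2CR))$. Both balls have $\mu$-measure $\gtrsim aR^{-d}$, so $\Var_\mu g\gtrsim aR^{-d}$. On the other hand, $\int\|\nabla g\|^2d\mu\lesssim R^{d+2}t\le aR^{-d}/C_1$. The law of total variance and the Gaussian Poincar\'e inequality now give
$$s^2:=\Var_\PP\bar g\ge\Var_\mu g-\int\|\nabla g\|^2d\mu\gtrsim aR^{-d}.$$
In particular $ns^2\ge1$. Therefore $d\QQ=\big(1+(\bar g-\EE\bar g(X))/(s\sqrt n)\big)d\PP$ defines a probability measure with $\chi^2(\QQ\|\PP)=1/n$. For $0<\theta\le1/(CR^2)$, Lemma~\ref{lem:test} applied to $\theta g$ gives
$$\omega_n^2\ge\frac{\theta s}{\sqrt n}-C'\theta^2R^{d+2}t.$$
Take $\theta=\theta_0R^{-3d/2-2}\sqrt{a/n}/t$ with a small constant $\theta_0$. This is allowed because $t\ge\sqrt{a/n}$, and it makes the right side $\gtrsim R^{-2d-2}\eps_y$.
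\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
Proposition~\ref{prop:modulus} with $\ell=1$ and Proposition~\ref{prop:barrier} give, for large $n$,
$$R^{-2d-4}\Psi_n\lesssim(\EE\Wn)^2+\frac1n\le\EE\Wn^2+\frac1n\lesssim R^{5d}\Psi_n.$$
In the subgaussian case take $R\asymp\sqrt{\log n}$. For bounded $n$, all the quantities in the statement are $\asymp1$.

If all moments are finite, then $R=n^\eps$ satisfies \eqref{eq:R} for every $\eps>0$ and all large $n$. For nondegenerate $\PP$ the term $1/n$ can be absorbed. Indeed, $\Wn$ is at least the distance between the means of $\PP_n$ and $\PP$, so $\liminf\sqrt n\,\EE\Wn>0$ by the central limit theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Fix $\lambda\in(0,\infty)$ and let $u_n=\log n/(1+2\lambda)$. Then $n^{-1/2}e^{-u_n/2}=n^{-1}e^{\lambda u_n}=n^{-2\sfa(\lambda)}$. Hence $\Psi_n\ge n^{-2\sfa(\lambda)}$ if $H(u_n)>\lambda u_n$, and $\Psi_n\le n^{-2\sfa(\lambda)}$ otherwise.

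Since $H$ is nondecreasing and $u_{n+1}/u_n\to1$, the sequence $H(u_n)/u_n$ has lower and upper limits $\underline\lambda$ and $\overline\lambda$. Let $\lambda$ approach each of these from either side. At the endpoints $0$ and $\infty$, use $n^{-1}\le\Psi_n\le n^{-1/2}$. Theorem~\ref{th:barrier} then gives the claim.
\end{proof}

\begin{remark}\label{rem:pareto}
Let $\PP$ have density proportional to $(1+|x|)^{-q-1}$ on $\RR$, with $q>2$. Then $\rho$ is symmetric and unimodal, so $h=0$ and $\Psi_n\le1/n$. With probability bounded below, however, no sample exceeds $n^{1/q}$. On that event, comparing the $L^2$ norms of the $1$-Lipschitz function $(y-2n^{1/q})_+$ under $\mu$ and $\PP_n*\gamma$ gives $\Wn\gtrsim n^{-1/2+1/q}$.
\end{remark}

\section{Proof of Proposition~\ref{prop:packing}}\label{sec:packing}

Assume $\kappa<1$. By Corollary~\ref{cor:exp}, we must show that $\sup_\PP\underline\lambda(\PP)=c_d^2/\kappa$, with the supremum over $K$-subgaussian $\PP$. We first extract a packing from the wells of $V$, and then build a distribution from a packing.

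\begin{lemma}\label{lem:wells}
Let $\PP$ be $K$-subgaussian and centered.
\begin{enumerate}
\item Every critical point $x$ of $V$ satisfies $V(x)\ge\kappa\|x\|^2/2$.
\item If $h(y)>0$, there is a critical point $x$ with $V(x)\le V(y)$ and $h(x)\ge h(y)$.
\item If $x,x'$ are critical points with $S(x)>S(x')$, then
$$\|x-x'\|\ge\sqrt{2h(x)}+\sqrt{2(h(x)+V(x)-V(x'))}.$$
\item $H$ is finite and $\overline\lambda(\PP)\le(1-\kappa)^2/(4\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\|y\|^2/2-V(y)$ is a log-Laplace transform, hence convex. At a critical point $x$ this gives
\begin{equation}\label{eq:parabola}
V(y)\le V(x)+\|y-x\|^2/2\qquad\text{for all }y.
\end{equation}
For every $w$ we have $-\|y-X\|^2/2\le\|w\|^2/2-\langle w,y-X\rangle$. Taking $w=y/(1+K^2)$ and using subgaussianity yields $V(y)\ge\|y\|^2/(2(1+K^2))$. Combining this with \eqref{eq:parabola} at $y=(1+\kappa)x$ proves part 1.

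For part 2, the component of $\{V<S(y)\}$ containing $y$ is bounded, and $V=S(y)$ on its boundary. So $V$ attains its minimum over this component at an interior point $x$. Concatenating paths shows that $S(x)\ge S(y)$.

If part 3 failed, \eqref{eq:parabola} at $x$ and at $x'$ would give $V<S(x)$ on the whole segment $[x,x']$. Continuing from $x'$ to $0$ would produce a path from $x$ to $0$ on which $V<S(x)$, which is impossible.

For part 4, let $x'$ be a global minimizer of $V$ and let $x$ be any critical point. If $S(x)\le S(x')$, then $h(x)=O(1)$. Otherwise, parts 1 and 3 show that $m=\sqrt{h(x)}+\sqrt{h(x)+V(x)}$ is at most $\sqrt{V(x)/\kappa}+O(1)$. Therefore
$$2\sqrt{h(x)}=m-V(x)/m\le(\kappa^{-1/2}-\kappa^{1/2})\sqrt{V(x)}+O(1).$$
By part 2, this bound on critical points suffices.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $\PP$ be $K$-subgaussian and $0<c^2<\kappa\underline\lambda(\PP)$. Then there is a $c$-packing with
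$$\limsup_k\,(r_{k+1}/r_k)^2\le\kappa\overline\lambda(\PP)/c^2.$$
If $d=1$, it can be chosen so that on each half-line $|x_k|$ increases with $k$.
\end{lemma}

\begin{proof}
Fix $c^2/\kappa<\lambda<\lambda'<\underline\lambda(\PP)$, and choose $u_*>0$ with $H(u)>\lambda'u$ for all $u\ge u_*$. We select critical points $x_1,x_2,\dots$ and write $u_k=V(x_k)$, $h_k=h(x_k)$. Start with $h_1\ge\lambda u_*$. Given $x_k$, apply Lemma~\ref{lem:wells}(2) at the level $u=h_k/\lambda$ to find $x_{k+1}$ with
\begin{equation}\label{eq:cover}
\lambda u_{k+1}\le h_k,\qquad h_{k+1}>(\lambda'/\lambda)h_k.
\end{equation}
Then $h_k\to\infty$, and so $u_k\to\infty$ because $H$ is finite.

Keep only those $k$ for which $u_k<u_l$ for all $l>k$. If $k<k'$ are consecutive kept indices, then $u_{k'}=\min_{l>k}u_l\le u_{k+1}$. So after relabeling, \eqref{eq:cover} still holds, and $u_k$, $h_k$ and $S(x_k)=u_k+h_k$ all increase strictly.

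Put $r_k=\sqrt{2u_k/\kappa}$ and $c'=\sqrt{\kappa\lambda}>c$. Then $\sqrt{2h_k}\ge c'r_{k+1}$. Lemma~\ref{lem:wells} gives $\|x_k\|\le r_k$, and it gives \eqref{eq:pack} with constant $c'$ for $1\le j<k$. The case $j=1$ implies
$$\|x_k\|\ge c'r_{k+1}+\sqrt{c'^2r_{k+1}^2+\kappa r_k^2}-2r_1.$$
Hence \eqref{eq:pack} with constant $c$ also holds for $x_0=0$, $r_0=0$, once finitely many initial points are deleted.

The bound on $r_{k+1}/r_k$ follows from $\lambda u_{k+1}\le H(u_k)$. If $d=1$, then $S(x)$ is a nondecreasing function of $|x|$ on each half-line, which proves the last claim.
\end{proof}

The radii of any $c$-packing grow geometrically. Indeed, for $k\ge1$ the balls of radius $cr_k$ about $x_k,\dots,x_{k+m}$ are disjoint and lie in $B(0,r_{k+m}+cr_k)$. Comparing volumes gives
\begin{equation}\label{eq:growth}
r_{k+m}>2r_k\qquad\text{for }m=\lceil(1+2/c)^d\rceil.
\end{equation}
We also use the following criterion, proved in Appendix~\ref{app:subg}.

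\begin{lemma}\label{lem:subg}
For each $K>0$ there is $\eta_0\in(0,1)$ such that $\EE[e^{(\|X\|+1)^2/(2K^2)}\one_{X\ne0}]\le\eta_0$ implies that $X$ is $K$-subgaussian.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Lemma~\ref{lem:extract} gives $\underline\lambda(\PP)\le c_d^2/\kappa$. Conversely, given a $c$-packing, let
$$\PP=\sum_{k\ge0}p_k\delta_{x_k},\qquad p_k=\eta e^{-\kappa(r_k+2)^2/2}\quad(k\ge1),\qquad p_0=1-\sum_{k\ge1}p_k.$$
By \eqref{eq:growth} we can choose $\eta>0$ with $\sum_{k\ge1}p_ke^{\kappa(r_k+1)^2/2}\le\eta_0$. Then $\PP$ is $K$-subgaussian.

Put $b_k=cr_{k+1}$, and let $\|y-x_k\|=b_k$. For every $j$,
$$\kappa r_j^2+\|y-x_j\|^2\ge\kappa r_k^2+b_k^2.$$
For $j<k$ this follows from \eqref{eq:pack}. For $j>k$ it follows from $r_j>r_k$ and $\|x_j-x_k\|\ge2b_k$. Since $\sum_jp_je^{\kappa r_j^2/2}\le2$, we get $V(y)\ge(\kappa r_k^2+b_k^2)/2-\log2$ on this sphere.

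For large $k$ the sphere separates $x_k$ from $\EE X$, because $\|x_k\|\ge2b_k$. Also $V(x_k)\le u_k$, where $u_k=\log(1/p_k)=\kappa r_k^2/2+O(r_k)$. Thus $h(x_k)\ge b_k^2/2-O(r_k)$. For $u\in[u_k,u_{k+1}]$ it follows that
$$H(u)/u\ge h(x_k)/u_{k+1}\ge c^2/\kappa-o(1).$$
Hence $\underline\lambda(\PP)\ge c^2/\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{th:fixed}}\label{sec:fixed}

\subsection{Oscillation}

Since $\sfa((1-\kappa)^2/(4\kappa))=\alpha$, Corollary~\ref{cor:exp} and Lemma~\ref{lem:wells}(4) give $\alpha\le\underline\alpha\le\overline\alpha\le1/2$. Suppose $\underline\lambda>0$. For $c^2<\kappa\underline\lambda$, Lemma~\ref{lem:extract} and \eqref{eq:growth} give $\kappa\overline\lambda/c^2\ge4^{1/m}$. The integer $m$ stays bounded as $c^2\uparrow\kappa\underline\lambda$, so $\overline\lambda>\underline\lambda$. Thus $\underline\lambda=\overline\lambda$ is possible only if both vanish. This proves part 1.

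\subsection{Basic estimates for packings}

With $D=\|x_k-x_j\|>0$, condition \eqref{eq:pack} is equivalent to
\begin{equation}\label{eq:pack2}
D-\frac{\kappa(r_k^2-r_j^2)}D\ge2cr_{k+1}.
\end{equation}
The left side increases with $D$. For $j=0$ it is at most $\|x_k\|-\kappa r_k$. Writing $v_k=x_k/r_k$ for $k\ge1$, we deduce
\begin{equation}\label{eq:ratio}
\kappa\le\|v_k\|\le1,\qquad\frac{r_k}{r_{k+1}}\ge\frac{2c}{1-\kappa}.
\end{equation}

For $a,b>0$ define
$$M_d(a,b)=\max_{z>0}z(a-bz^{2d})=\frac{2da}{2d+1}\Big(\frac a{(2d+1)b}\Big)^{1/(2d)}.$$
We claim that
\begin{equation}\label{eq:cross}
\text{a $c$-packing exists with }2c=M_d(1-\kappa,1+\kappa).
\end{equation}
Let $z<1$ be the maximizer. For $k\ge1$, put $r_k=z^{-k}$ and let $v_k$ run cyclically through the $2d$ signed coordinate vectors. If $j=0$ or $v_j\ne v_k$, then $D\ge r_k$, and the left side of \eqref{eq:pack2} is at least $(1-\kappa)r_k$. If $v_j=v_k$, it equals $(1-\kappa)r_k-(1+\kappa)r_j$, where $r_j\le z^{2d}r_k$. In both cases it is at least $2cr_k/z=2cr_{k+1}$.

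\subsection{Dimension one}

We show that \eqref{eq:cross} is optimal for $d=1$. The difficulty is that \eqref{eq:pack2} is linear in the radii only when $|x_k|=r_k$. The next lemma reduces the problem to that case.

Call a finite list $(r_i,b_i)_{i=1}^m$ a \emph{chain} if $0=r_0\le r_1\le\dots\le r_m$, $0<b_1\le\dots\le b_m$, and
$$t_i:=\sum_{j=1}^i(b_j+E_j)\le r_i\quad\text{for all }i,\qquad\text{where }E_j=\sqrt{b_j^2+\kappa(r_j^2-r_{j-1}^2)}.$$
Call it \emph{tight} if $t_i=r_i$ for all $i$. If $b_i+E_i=r_i-r_{i-1}$, then $E_i-b_i=\kappa(r_i+r_{i-1})$. So a tight chain satisfies
\begin{equation}\label{eq:tight}
2b_i=(1-\kappa)r_i-(1+\kappa)r_{i-1}.
\end{equation}

\begin{lemma}\label{lem:tight}
Every chain can be turned into a tight chain by finitely many moves of two kinds: lowering one $r_j$, or replacing two consecutive pairs $(r_j,b_j),(r_{j+1},b_{j+1})$ by $(r_j,b_{j+1})$.
\end{lemma}

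\begin{proof}
Let $j$ be the first index with $t_j<r_j$, and let $k=j+1$. By the intermediate value theorem, there is $r'\in(r_{j-1},r_j)$ such that replacing $r_j$ by $r'$ makes $t_j=r'$. The corresponding value of $E_j$ is
$$E'=b_j+A\le E_j,\qquad A=\kappa(r'+r_{j-1}).$$

\emph{Case 1: $j=m$ or $E_k\ge E'$.} Replace $r_j$ by $r'$. If $j<m$, this preserves $E_j^2+E_k^2$, and the new value $E'$ is at most the old $\min\{E_j,E_k\}$. So $E_j+E_k$ does not increase, and neither does any $t_i$ with $i>j$. The new list is a chain that is tight up to index $j$.

\emph{Case 2: $E_k<E'$.} Replace the pairs $j,k$ by $(r_j,b_k)$. With $\beta=b_k-b_j$, this raises $t_j$ by
$$\Delta=\beta+\sqrt{E_j^2+b_k^2-b_j^2}-E_j\le\min\Big\{2b_k,\ \beta+\frac{b_k^2-b_j^2}A\Big\}.$$
The two bounds follow from $E_j\ge b_j$ and $E_j\ge A$, respectively. Let $s=E_k-b_k$, so that $0\le s\le A-\beta$. In the old chain,
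$$r_k-r_j=\frac{E_k^2-b_k^2}{\kappa(r_k+r_j)}\le\frac{s(2b_k+s)}A,$$
and therefore
$$r_j-t_j\ge(t_k-t_j)-(r_k-r_j)\ge(2b_k+s)(1-s/A).$$
The last expression is concave in $s$. It equals $2b_k$ at $s=0$ and $\beta+(b_k^2-b_j^2)/A$ at $s=A-\beta$. Hence $r_j-t_j\ge\Delta$, and the constraint at the merged pair holds.

If $k<m$, the value $E_{k+1}$ is replaced by $(E_{k+1}^2+E_k^2-b_k^2)^{1/2}$. Since $E_{k+1}\ge b_k$, this is an increase of at most $s$. Every later $t_i$ thus changes by at most $\Delta-(2b_k+s)+s\le0$, and the new list is a chain.

Neither move affects the pairs before $j$. Each move lengthens the tight initial segment or shortens the chain, so the process terminates.
\end{proof}

Let $0<c<c_1$. By Section~\ref{sec:packing}, some $K$-subgaussian $\PP$ has $\kappa\underline\lambda(\PP)>c^2$. Lemma~\ref{lem:extract} then gives a $c$-packing that is monotone on each half-line. Fix $m$. The pairs $(r_k,cr_{k+1})$ with $1\le k\le m$ form two chains, according to the sign of $x_k$. Make both tight by Lemma~\ref{lem:tight}.

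Say that $(r,b)$ \emph{dominates} $(r',b')$ if $r\le r'$ and $b\ge b'$. From the union of the two tight chains, delete dominated pairs one at a time. What remains is a list $(a_i,\beta_i)_{i=1}^l$, strictly increasing in both coordinates. Each original pair is dominated by a member of this list, and each $\beta_i$ is one of the original values $cr_{k+1}$.

We claim that $\beta_i\ge ca_{i+1}$ for $i<l$. This is clear if $a_{i+1}\le r_1$. Otherwise $r_k<a_{i+1}\le r_{k+1}$ for some $1\le k<m$. The pair that dominates $(r_k,cr_{k+1})$ then has index at most $i$, which proves the claim.

Let $a_i^-$ be the preceding surviving radius from the same chain as $a_i$, or $0$ if there is none. By \eqref{eq:tight},
\begin{equation}\label{eq:linear}
(1-\kappa)a_i-(1+\kappa)a_i^-\ge2\beta_i\ge2ca_{i+1}\qquad(i<l).
\end{equation}
We have $a_1\le r_1$, $a_{i+1}\le a_i/(2c)$ and $a_l\ge2\beta_l\ge2cr_{m+1}$. Hence $l\to\infty$ as $m\to\infty$.

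Put $T_k=a_1+\dots+a_k$. All but at most two of $a_1,\dots,a_k$ occur among $a_1^-,\dots,a_k^-$, so $\sum_{i\le k}a_i^-\ge T_{k-2}$. Sum \eqref{eq:linear} over $i\le k$ and use $a_1\le T_{k+1}/(k+1)$. With $z_k=T_k/T_{k+1}\in[0,1]$, this gives
$$z_k\big(1-\kappa-(1+\kappa)z_{k-1}z_{k-2}\big)\ge\frac{2ck}{k+1}\qquad(3\le k<l).$$
Letting $m\to\infty$ along a diagonal subsequence, we obtain a sequence in $[0,1]$ that satisfies these inequalities for all $k\ge3$. Let $z$ be its lower limit. Passing to indices with $z_k\to z$ gives $2c\le z(1-\kappa-(1+\kappa)z^2)$.

Together with \eqref{eq:cross}, this shows that $2c_1=M_1(1-\kappa,1+\kappa)$, that is,
$$\frac{c_1^2}\kappa=\frac{(1-\kappa)^3}{27\kappa(1+\kappa)}.$$
Proposition~\ref{prop:packing} now gives part 2.

\subsection{Near the threshold}

Fix $d$ and let $\eps=1-\kappa\to0$. We prove that
\begin{equation}\label{eq:critical}
2c_d\sim M_d(\eps,2)=4d\Big(\frac\eps{4d+2}\Big)^{1+1/(2d)}.
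\end{equation}
Part 3 follows, because $\frac12-\sfa(\lambda)\sim\lambda/2$ as $\lambda\to0$. The lower bound in \eqref{eq:critical} is \eqref{eq:cross}. For the upper bound we use a stable form of the equality case in Rankin's bound \cite{Ran55}.

\begin{lemma}\label{lem:rankin}
For every $\eta>0$ there is $\delta\in(0,\eta)$ such that the following holds. Any $2d$ vectors in $\RR^d$ with norms in $[1-\delta,1]$ and pairwise inner products at most $2\delta$ have a sum of norm at most $\eta$.
\end{lemma}

\begin{proof}
Consider a family of unit vectors with pairwise nonpositive inner products, and fix a member $v$. The members other than $\pm v$ project to nonzero vectors of $v^\perp$, again with pairwise nonpositive inner products. By induction on $d$, the family has at most $2d$ members, and equality forces it to contain $-v$. A family with $2d$ members is therefore symmetric and sums to zero. The lemma follows by compactness.
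\end{proof}

Fix $\eta\in(0,1/10)$ and the corresponding $\delta$. Take any $c$-packing with $2c\ge M_d(\eps,2)$, and put $q=2c/\eps$. By \eqref{eq:ratio}, $r_k/r_{k+1}\ge q$.

For $1\le j<k$ write $z=r_j/r_k$. Then $D/r_k=\|v_k-zv_j\|\ge(\kappa-z)_+$. Multiplying \eqref{eq:pack2} by $D/r_k^2$ gives
\begin{equation}\label{eq:inner}
2z\langle v_j,v_k\rangle+2c\,\frac{r_{k+1}}{r_k}(\kappa-z)_+\le\eps+2z^2.
\end{equation}
Let $z_*=\delta(\delta q)^{2d-1}$. Since $q$ is at least a constant multiple of $\eps^{1/(2d)}$, we have $\eps\le\delta z_*$ once $\eps$ is small in terms of $d$ and $\delta$. Then \eqref{eq:inner} implies
\begin{equation}\label{eq:obtuse}
\langle v_j,v_k\rangle\le2\delta\qquad\text{whenever }r_j/r_k\in[z_*,\delta].
\end{equation}

We claim that $z\ge\delta$ implies $z>1-4\eta$. Starting from $k$, choose $2d-1$ further increasing indices whose successive radius ratios lie in $[\delta q,\delta]$. By \eqref{eq:obtuse}, Lemma~\ref{lem:rankin} applies to these $2d-1$ vectors together with $v_k$. It also applies to them together with $v_j$. Subtracting the two sums gives $\|v_j-v_k\|\le2\eta$, so
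$$\langle v_j,v_k\rangle\ge(1-\delta)^2-2\eta^2\ge1-3\eta.$$
Now \eqref{eq:inner} gives $z\ge1-3\eta-\eps/(2\delta)>1-4\eta$, as claimed.

Split the positive integers into blocks, cutting between $k$ and $k+1$ whenever $r_k/r_{k+1}<\delta$. Since $(1-4\eta)^2>\delta$, the claim and induction show that all radius ratios within a block exceed $1-4\eta$. In particular the blocks are finite. Let $k_i$ be the last index of the $i$th block, and let $z_i=r_{k_i}/r_{k_{i+1}}$. Then
$$z_i\in[\delta q,\delta],\qquad r_{k_i+1}/r_{k_i}\ge(1-4\eta)/z_i.$$

By \eqref{eq:obtuse}, Lemma~\ref{lem:rankin} applies to any $2d$ consecutive vectors $v_{k_i}$. Subtracting two successive sums as above gives $\langle v_{k_{i-2d}},v_{k_i}\rangle\ge1-3\eta$. For this pair, \eqref{eq:inner} yields
$$(1-6\eta)\Big(2z_{i-1}\cdots z_{i-2d}+\frac{2c}{z_i}\Big)\le\eps.$$
Passing to a subsequence on which $z_i$ tends to its lower limit, we get $2c\le M_d(\eps/(1-6\eta),2)$. Since $\eta$ was arbitrary, \eqref{eq:critical} follows.

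\subsection{High dimension}

Let $c_\infty=(1-\kappa)/2$, so that $\alpha=\sfa(c_\infty^2/\kappa)$. We have $c_1\le c_d$, and $c_d\le c_\infty$ by \eqref{eq:ratio}. The decreasing map $c\mapsto\sfa(c^2/\kappa)$ is bi-Lipschitz on $[c_1,c_\infty]$. It therefore suffices to prove the bounds of part 4 for $c_\infty-c_d$. In this subsection, constants depend only on $\kappa$.

\emph{Upper bound on $c_\infty-c_d$.} We may assume that $d$ is large. Let $m=\lfloor\sqrt d\rfloor$, and take $m$ mutually orthogonal subspaces of dimension $m$. In each of them choose $N\ge e^{m/C}$ unit vectors with pairwise inner products at most $1/4$. Normalized random sign vectors have this property with positive probability, by Hoeffding's inequality and a union bound.

Put $r_k=2^{k/N}$ for $k\ge1$. Let $v_k$ run through the $N$ vectors of the first subspace, then through those of the second, and so on cyclically. For $j<k$ there are three cases.
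\begin{itemize}
\item If $j=0$, or if $v_j$ and $v_k$ lie in different subspaces, then $D\ge r_k$.
\item If $j$ and $k$ belong to the same run of $N$ indices, then $r_j\ge r_k/2$. Hence $D^2\ge r_k^2+r_j^2-r_jr_k/2\ge r_k^2$.
\item Otherwise $k-j\ge(m-1)N$, so $D\ge(1-2^{1-m})r_k$.
\end{itemize}
Thus \eqref{eq:pack2} holds with $2c=(1-\kappa-C2^{-m})2^{-1/N}$. This gives $c_\infty-c_d\le Ce^{-\sqrt d/C}$.

\emph{Lower bound on $c_\infty-c_d$.} Take a $c$-packing with $c=(1-\zeta)c_\infty$. By \eqref{eq:ratio}, $r_k/r_{k+1}\ge1-\zeta$, so $\zeta>0$. We must show that $\log(1/\zeta)\lesssim\sqrt d$, and we may assume that $\zeta$ is small.

Let $1\le j<k$ and $z=r_j/r_k$. Since $c_\infty^2+\kappa=((1+\kappa)/2)^2$, condition \eqref{eq:pack} gives
$$\|v_k-zv_j\|\ge c+\sqrt{c^2+\kappa(1-z^2)}\ge1-z^2-\zeta.$$
Using $t^2\ge2t-1$, we obtain $2z\langle v_j,v_k\rangle\le3z^2+2\zeta$. Hence
\begin{equation}\label{eq:decay}
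\langle v_j,v_k\rangle\le\tfrac52z\qquad\text{if }z\ge\sqrt\zeta.
\end{equation}
Also $\|v_k-zv_j\|\ge2c$, so $\|v_k-v_j\|\ge2c-(1-z)$.

Let $N=\lfloor\zeta^{-1/2}\rfloor$ and $m=\lfloor\log_4\zeta^{-1/2}\rfloor$. For $1\le i\le m$, let $I_i$ consist of $N$ consecutive indices, starting with the first $k$ such that $r_k\ge4^ir_1$. Since $(1-\zeta)^N\ge1-\sqrt\zeta$, the radii in $I_i$ lie in $[4^ir_1,2\cdot4^ir_1]$, and the vectors $(v_k)_{k\in I_i}$ are $c_\infty$-separated.

By \eqref{eq:decay}, vectors from $I_i$ and $I_{i'}$ with $i\ne i'$ have inner product at most $5\cdot4^{-|i-i'|}$. Consequently $\|\sum_iv_{k_i}\|^2\le5m$ for every choice of $k_i\in I_i$.

Let $g$ be a standard Gaussian vector in $\RR^d$. Sudakov's inequality \cite[Section 7.4]{Ver18} states that $\EE\max_k\langle g,v_k\rangle\gtrsim s\sqrt{\log N}$ for any $N$ vectors that are $s$-separated. Choosing the maximizer in each $I_i$, we find
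$$m\sqrt{\log N}\lesssim\EE\sum_{i=1}^m\max_{k\in I_i}\langle g,v_k\rangle\le\sqrt{5m}\,\EE\|g\|\le\sqrt{5md}.$$
Hence $d\gtrsim m\log N\gtrsim\log^2(1/\zeta)$. This completes the proof of Theorem~\ref{th:fixed}.\qed

\appendix

\section{Proof of the Sharpness Part of Theorem~\ref{th:modulus}}\label{app:sharp}

The example has many wells of the same depth. Each contributes about $\tau/n$ to $\EE\Wn^2$, while $\omega_n^2$ remains $O(\tau/n)$. Constants depend on $d$ and $K>1$.

\paragraph{Construction.}
Define $\ell$ by $\tau=2\int_0^{\ell/2}e^{t^2/2}dt$. Since $\tau\ge2$, we have $\ell\ge1$, $\tau\asymp e^{\ell^2/8}/\ell$ and $\ell^2\asymp\log\tau$. Put
$$a=\sqrt{\frac{\log n}{4d}},\qquad J=\Big\lfloor\frac{(K-1)a}{2\ell}\Big\rfloor,\qquad t_j=a+j\ell,\qquad q_j=2^{-j}e^{-a^2/2}\qquad(0\le j\le J).$$
Choose $\eta\le1/8$ so small that $\tau\le n^\eta$ implies $J\ge4$. Let $\PP^{(1)}$ put mass $q_j$ at each $t_j$ and the remaining mass at $0$. Since $t_J\le(K+1)a/2$ and $K>1$, Lemma~\ref{lem:subg} shows that $\PP^{(1)}$ is $K$-subgaussian for large $n$. So is the product $\PP=(\PP^{(1)})^{\otimes d}$.

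Let $p$ be the density of $\PP^{(1)}*\mathcal N(0,1)$, and let $\delta(t)$ be the distance from $t$ to $\{t_0,\dots,t_J\}$. With $t_{J+1}=\infty$,
\begin{equation}\label{eq:density}
p(t)\asymp e^{-t^2/2}\quad(t\le a),\qquad p(t)\asymp q_je^{-\delta(t)^2/2}\quad(t_j\le t<t_{j+1}).
\end{equation}
Each lower bound comes from a single atom. For the first upper bound, use $a^2+(a-t)^2\ge t^2$ when $t\le a$. For the second, an atom $t_i$ with $|i-j|=k\ge1$ has mass at most $2^kq_j$ and lies at distance at least $\delta(t)+k-1$ from $t$. The atom at $0$ contributes no more than the one at $t_0$.

\paragraph{The modulus.}
Muckenhoupt's criterion \cite{Muc72} states that
$$\int_0^\infty(f-f(0))^2p\le4\Big(\sup_{t>0}\int_t^\infty p\int_0^t\frac1p\Big)\int_0^\infty(f')^2p.$$
By \eqref{eq:density}, the product in the supremum is $\lesssim1$ for $t\le a$. For $t_j\le t<t_{j+1}$ with $j<J$, it is $\lesssim q_j\sum_{i\le j}\tau/q_i\lesssim\tau$. For $t\ge t_J$, it is $\lesssim e^{-\delta(t)^2/2}(\tau+e^{\delta(t)^2/2})\lesssim\tau$. The corresponding supremum on the negative half-line is $\lesssim1$.

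Thus $p$ has Poincar\'e constant $\lesssim\tau$, and by tensorization so does $\mu$. Hence $\|\nu-\mu\|_{-1,\mu}^2\lesssim\tau\chi^2(\nu\|\mu)$, and \eqref{eq:peyre} gives $\omega_n^2\lesssim\tau/n$.

\paragraph{The empirical error.}
For even $j$ with $2\le j\le J-2$, let $g_j$ be the continuous function that vanishes outside $[t_{j-1},t_{j+1}]$, rises to $1$ at $t_j$ and then falls back, with $|g_j'|=e^{\delta^2/2}/\tau$ on this interval. For a $d$-tuple $w$ of such indices, put $g_w(y)=\prod_ig_{w_i}(y_i)$ and $q_w=\prod_iq_{w_i}$. There are
$$N\asymp J^d\asymp(\log n/\log\tau)^{d/2}$$
tuples. The supports of the $g_w$ are boxes with disjoint interiors, and $n^{-1/4}\le q_w\le n^{-1/8}$ for large $n$.

We have $\int\bar g_w\,d\PP\lesssim q_w$. Since $g_j\ge1/2$ within distance $1/2$ of $t_j$, we also have $\bar g_w\gtrsim1$ at an atom of mass $q_w$. So $\Var_\PP\bar g_w\gtrsim q_w$. By \eqref{eq:be}, the fluctuation $\xi_w=\int\bar g_w\,d(\PP_n-\PP)$ satisfies $\EE|\xi_w|\gtrsim\sqrt{q_w/n}$.

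For $\theta\in(0,1)$, consider the random test function
$$f=\theta\tau\sum_w\frac{\operatorname{sign}(\xi_w)}{\sqrt{nq_w}}\,g_w,\qquad\text{for which}\qquad\EE\int f\,d(\PP_n*\gamma-\mu)\gtrsim\frac{\theta N\tau}n.$$
On the box of $w$ we have $\|\nabla f(y)\|^2\le\theta^2(nq_w)^{-1}\sum_ie^{\delta(y_i)^2}$. The Lipschitz constant of $f$ is therefore $\lesssim\tau\ell n^{-3/8}$, which is at most $L=1/\ell$ for large $n$.

On the $L$-neighborhood of this box, $\delta(y_i)\le\ell/2$. So $e^{\delta(y_i)^2}$ changes by a bounded factor over distances at most $L$. By \eqref{eq:density}, the density of $\mu$ there is $\asymp q_w\prod_ie^{-\delta(y_i)^2/2}$. Each box thus contributes $\lesssim\theta^2\tau/n$ to $\int L_f^2\,d\mu$.

Lemma~\ref{lem:test} now gives $\EE\Wn^2\ge(\theta/C-C\theta^2)N\tau/n$. Taking $\theta$ to be a small constant completes the proof.\qed

\section{Proof of Lemma~\ref{lem:subg}}\label{app:subg}

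Let $\eta$ denote the expectation in the lemma, and let $m=\EE X$. Constants depend only on $K$. For small $\eta$ we have $\|m\|\le C\eta\le1$. Put $\psi(t)=e^t-1-t$. If $\|w\|\le1$, then
$$\EE e^{\langle w,X-m\rangle}\le1+\|w\|^2\,\EE\psi(\|X-m\|)\le1+C\eta\|w\|^2.$$
If $\|w\|\ge1$, we use $\|w\|(\|X\|+1)\le K^2\|w\|^2/2+(\|X\|+1)^2/(2K^2)$ on the event $\{X\ne0\}$. Provided $C\eta\le K^2/4$, this gives
$$\EE e^{\langle w,X-m\rangle}\le e^{C\eta\|w\|}+\eta e^{K^2\|w\|^2/2}\le\big(e^{-K^2/4}+\eta\big)e^{K^2\|w\|^2/2}.$$
For small $\eta$, both bounds are at most $e^{K^2\|w\|^2/2}$.\qed

\end{document}
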